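\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\G{{\mathcal G}}
\def\O{{\mathcal O}}
\def\Ind{\operatorname{Ind}}
\def\sw{\operatorname{sw}}
\def\ord{\operatorname{ord}}

\begin{document}
\title{Maximal Tori determining the Weyl Group of a Non-split Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a finite, global or non-archimedean local field.
Garge proved that split semisimple $k$-groups with the same maximal tori have the same Weyl group.
We prove this for all connected reductive $k$-groups.
The new case is that of a local field, on whose characteristic and residue characteristic we put no condition.
There the elliptic maximal tori already determine the type, the ramification index and the residue degree of each $k$-simple factor.

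We also show that two stronger statements, true over finite and global fields, are false over local fields.
Isomorphism of tori cannot be replaced by isogeny, and the tori do not determine a quasi-split adjoint group, even up to exchanging $B_n$ and $C_n$.
\end{abstract}

\maketitle

\section{Introduction.}
Two connected reductive groups over a field $k$ are said to have \emph{the same maximal tori} if each maximal $k$-torus of either group is $k$-isomorphic to a maximal $k$-torus of the other.
Garge \cite{Ga} showed that, over finite, global and non-archimedean local fields, split semisimple groups with the same maximal tori have the same Weyl group.
We remove both the word ``split'' and the word ``semisimple'' from his theorem.

\begin{thm}\label{thm:main}
Let $k$ be a finite field, a global field or a non-archimedean local field, and let $H_1$, $H_2$ be connected reductive $k$-groups with the same maximal tori.
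Then the absolute Weyl groups $W(H_1)$ and $W(H_2)$ have the same irreducible factors with the same multiplicities.
\end{thm}

The adjoint group of a connected reductive group $H$ is a product of Weil restrictions $R_{L/k}G$, with $L/k$ finite separable and $G$ absolutely simple.
We call the pairs $(G,L)$ the \emph{factors} of $H$.
Over a local field we recover the factors one at a time.

\begin{thm}\label{thm:local}
Let $k$ be a non-archimedean local field, and let $H_1$, $H_2$ be connected reductive $k$-groups with the same elliptic maximal tori.
Then there is a bijection between their factors $(G,L)$ which preserves the ramification index of $L/k$, the residue degree of $L/k$, and the Killing--Cartan type of $G$, the types $B_n$ and $C_n$ being identified.
\end{thm}

Over the other fields more is true.
The next statement is essentially known, as explained below, and we include a short proof.

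\begin{thm}\label{thm:fg}
Let $k$ be finite or global, and let $H_1$, $H_2$ be connected reductive $k$-groups with the same maximal tori up to $k$-isogeny.
Then their maximal central tori are isogenous, and the quasi-split inner forms of their adjoint groups are isomorphic up to exchanging $B_n$ and $C_n$ in some factors.
\end{thm}

One would like Theorem \ref{thm:fg} to hold over local fields as well.
Neither its weaker hypothesis nor its stronger conclusion carries over.

\begin{thm}\label{thm:ex}
$(a)$ Over every non-archimedean local field there are two semisimple groups which have the same maximal tori up to isogeny, but whose Weyl groups are not isomorphic.

$(b)$ Let $p$ be odd and let $k$ be a local field with residue field $\F_{p^2}$.
If $\operatorname{char}k=0$, assume that $\mu_p\not\subset k$ and that $[k:\Q_p]$ is sufficiently large.
Then there are finite separable extensions $L$, $L'$ of $k$ such that $R_{L/k}PGL_2$ and $R_{L'/k}PGL_2$ have the same maximal tori but are not isomorphic.
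\end{thm}

Section 2 describes maximal tori by Galois cohomology and introduces the invariants which measure ramification.
Theorem \ref{thm:ex}$(a)$ shows that some of them have to depend on the character lattice, and not just on the rational representation.
In section 3 we attach a Coxeter torus to every factor, and show how to read off from the set of all tori the effect of leaving the Coxeter torus in a single factor.
Theorems \ref{thm:main}--\ref{thm:fg} are proved in section 4, and the examples are constructed in section 5.

The idea of recovering a Weyl group from cyclotomic factors of characteristic polynomials comes from Larsen--Pink \cite{LP} and Garge.
Over a finite field, Theorem \ref{thm:main} follows from \cite[Theorem 2.1]{LP}, which covers twisted cosets of Weyl groups (see its use in \cite{HZ}).
Over number fields, Prasad and Rapinchuk \cite[Theorem 7.5]{PR} treated absolutely almost simple groups by means of generic tori, and our argument for global fields is theirs.
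For such groups there are finer results, and results over finitely generated fields; see \cite{Gb}, \cite{GR}, \cite{CRR}, \cite{Rp}.
These methods do not apply to a non-split group over a local field.
Galois groups are then solvable, so generic tori usually do not exist, and the group may have only one unramified maximal torus up to isomorphism, or none.
As far as we know, Theorems \ref{thm:local} and \ref{thm:ex} are new.
The proof of Theorem \ref{thm:ex}$(b)$ needs non-conjugate subgroups with isomorphic permutation lattices.
The first such subgroups, in a non-solvable group, were found by Scott \cite{Sc} and applied to number fields by D.~Prasad \cite{Pr}; locally isomorphic permutation lattices are studied in \cite{Su}.

\section{Galois Cohomology and Ramification.}
We write $\Gamma_L$ for the absolute Galois group of $L$, put $\Gamma=\Gamma_k$, and denote induction from $\Gamma_L$ to $\Gamma$ by $\Ind_L$.
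Let $H$ be a connected reductive $k$-group.
The group $\Gamma$ acts on its based root datum, hence on the character lattice and on the Weyl group $W$.
An element $\xi\in H^1(k,W)$ will be called a \emph{class} of $H$.
Let $\Lambda(\xi)$ be the character lattice with the action twisted by $\xi$, and let $V(\xi)=\Lambda(\xi)\otimes\Q$.
Every maximal $k$-torus has a class $\xi$.
The torus is determined up to isomorphism by $\Lambda(\xi)$, and up to isogeny by $V(\xi)$.

Let $(G_\alpha,L_\alpha)$ be the factors of $H$.
By Shapiro's lemma, $\xi$ is a family of classes $\xi_\alpha$ of the $L_\alpha$-groups $G_\alpha$, and
\begin{equation}\label{eq:sum}
V(\xi)=V_0\oplus\bigoplus_\alpha \Ind_{L_\alpha}V(\xi_\alpha),
\end{equation}
where $V_0$ comes from the maximal central torus.
The class is \emph{elliptic} if no $V(\xi_\alpha)$ has a non-zero invariant vector.
We use the following known facts.

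\begin{lem}\label{lem:exist}
$(a)$ $($\cite{Gi}, \cite{Ra}$)$ If $H$ is quasi-split, every class is the class of a maximal $k$-torus.

$(b)$ $($\cite[\S10]{Ko}, \cite[\S3.2]{Ka}$)$ If $k$ is non-archimedean local, elliptic maximal tori transfer to all inner forms.
Hence, for any $H$, every elliptic class is the class of a maximal $k$-torus.
\end{lem}

Until the end of section 3, $k$ is a non-archimedean local field of residue characteristic $p$.
By Lemma \ref{lem:exist}, we may take $H_1$ and $H_2$ to be quasi-split when proving Theorem \ref{thm:local}, and we do so.
We fix a finite Galois extension $K/k$ splitting both.

Let $I_L\subset\Gamma_L$ be the inertia group and $\sigma_L$ a Frobenius element; for $L=k$ we drop the index.
Let $\Phi_j$ be the $j$-th cyclotomic polynomial.
For a representation $V$ of $\Gamma_L$, let $P_V$ be the characteristic polynomial of $\sigma_L$ on $V^{I_L}$, and let $n_j(V)$ be the multiplicity of $\Phi_j$ in $P_V$.
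We write $P_\xi$ for $P_{V(\xi)}$.
If $L/k$ has ramification index $e$ and residue degree $f$, then
$$P_{\Ind_LV}(x)=P_V(x^f).$$

Let $(G,L)$ be a factor, with Weyl group $W$.
A class $\xi$ of $G$ is \emph{totally ramified} if $P_\xi=1$.
It is \emph{minimally ramified} if its restriction to $I_L$ is trivial, that is, if its torus contains a maximal split torus over the maximal unramified extension $L^{nr}$.
The group $W^{I_L}$ is the relative Weyl group of $G$ over $L^{nr}$, and $\sigma_L$ acts on its reflection representation by a diagram automorphism $\phi$.
Minimally ramified classes correspond to conjugacy classes in the coset $W^{I_L}\phi$, and $P_\xi$ is then the characteristic polynomial.
We call the type $Y$ of this coset the \emph{residual type} of $G$.
If $G$ is unramified, $Y$ is the usual type of $G$, with $B_n$ written for $C_n$.
If $G$ is ramified, $Y$ is given by
$$
\begin{array}{c|c|c|c|c}
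G & {}^2A_2 & {}^2A_{2n-1},\ {}^2A_{2n},\ {}^2D_{n+1}\quad(n\ge2) & {}^{3,6}D_4 & {}^2E_6\\ \hline
Y & A_1 & B_n & G_2 & F_4
\end{array}
$$
where ${}^2D_3={}^2A_3$.
The twisted Coxeter elements of $W^{I_L}\phi$ (\cite[\S7]{Sp}) give an elliptic class $c$, the \emph{Coxeter class}.

\begin{lem}\label{lem:levi}
The maximal unramified subtorus $S$ of an elliptic maximal torus of $G$ is contained in an elliptic, minimally ramified maximal torus.
\end{lem}

\begin{proof}
The centralizer $M$ of $S$ has anisotropic centre and becomes a Levi subgroup over $L^{nr}$.
By Lemma \ref{lem:exist}$(b)$, it has a maximal torus whose class is the Coxeter class in every factor of $M$.
This torus has the required properties.
\end{proof}

We now define the integral invariants.
Let $\Lambda$ be a $\Gamma$-lattice and $V=\Lambda\otimes\Q$.
Let $V_j$ be the kernel of $\Phi_j(\sigma)$ on $V^I$, and let $\varepsilon_j:V\to V_j$ be the $\Gamma$-equivariant projection.
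Put
$$\delta_j(\Lambda)=[\varepsilon_j\Lambda:\Lambda\cap V_j].$$
This number is multiplicative in direct sums.
But $\Lambda(\xi)$ need not decompose as in (\ref{eq:sum}), because the factors may be glued along their centres.
To deal with this, let $Q\subset\widehat Q$ be the root and weight lattices of $G$, and let $C=\widehat Q/Q$.
The Galois action on $C$ does not depend on the class.
For a prime $r$, we say that $(j,r)$ is \emph{good} for $(G,L)$ if $f\mid j$ and $\Phi_{j/f}(\sigma_L)$ is invertible on the $r$-primary parts of both $C^{I_L}$ and $C_{I_L}$.
The $r$-adic valuation on $\Q$ is denoted by $v_r$.

\begin{lem}\label{lem:glue}
Let $J$ be a set of factors of $H$ for which $(j,r)$ is good.
Then
$$v_r\,\delta_j(\Lambda(\xi))-\sum_{\alpha\in J}v_r\,\delta_j\big(\Ind_{L_\alpha}Q_\alpha(\xi_\alpha)\big)$$
depends only on the $\xi_\alpha$ with $\alpha\notin J$.
\end{lem}

\begin{proof}
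Write $V=V_J\oplus V'$, where $V_J$ is spanned by the roots of the factors in $J$ and $V'$ is the annihilator of their coroots.
Let $\mathrm{pr}_J$, $\mathrm{pr}'$ be the projections, and let $Q_J\subset\widehat Q_J\subset V_J$ be the root and weight lattices.
The groups
\begin{equation}\label{eq:errors}
\varepsilon_j\widehat Q_J/\varepsilon_jQ_J\qquad\text{and}\qquad(\widehat Q_J\cap V_j)/(Q_J\cap V_j)
\end{equation}
are killed by $\Phi_j(\sigma)$.
The first is a quotient of $\bigoplus(\Ind_{L_\alpha}C_\alpha)_I$, and the second is a submodule of $\bigoplus(\Ind_{L_\alpha}C_\alpha)^I$.
As $\Phi_j(x)$ divides $\Phi_{j/f}(x^f)$, both have order prime to $r$.

Computing covolumes, and allowing rational indices, we get
$$\delta_j(\Lambda)=\big[\varepsilon_j\Lambda\cap V_J:\mathrm{pr}_J(\Lambda\cap V_j)\big]\cdot\big[\varepsilon_j\,\mathrm{pr}'\Lambda:\Lambda\cap V'\cap V_j\big].$$
The second index involves only the action on $V'$.
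Since $Q_J\subset\Lambda$ and $\mathrm{pr}_J\Lambda\subset\widehat Q_J$, the two lattices in the first index lie between the two pairs of lattices in (\ref{eq:errors}).
So the first index has the same valuation as $\delta_j(Q_J)$.
\end{proof}

At the primes which are not good we use the following functions of a virtual representation $V$ of $\Gamma$.
They depend only on its restriction to $I$.
\begin{itemize}
\item For $r\ne p$, let $\mu_{r,t}(V)$ be the multiplicity in $V$ of a character of $I$ of order $r^t$.
Let $\rho_r(V)$ be the largest $t\le[K:k]$ with $\mu_{r,0}(V)=\dots=\mu_{r,t}(V)$, and put $w_r=0$.
\item If $\operatorname{char}k=0$, let $w_p=\rho_p$ be the Swan conductor $\sw$.
\item If $\operatorname{char}k=p$, let $w_p(V)=\rho_p(V)=-\dim V^{I_K^+}$, where $I_K^+$ is the wild inertia group of $K$.
\item For $r=3,5$, let $\beta_r(V)=-\dim V^{I_r}$, where $I_r$ is a Sylow pro-$r$ subgroup of $I$.
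\end{itemize}

In the next two lemmas, $L'$ is a finite unramified extension of a field between $k$ and $K$, with ramification index $e'$ and residue degree $f'$ over $k$.
The group $G'$ is absolutely simple over $L'$ and splits over $K^{nr}$.
We fix a minimally ramified class $u$ of $G'$, and for a totally ramified class $\omega$ we put
$$D(\omega)=\Ind_{L'}V(\omega)-\Ind_{L'}V(u).$$
Recall that if $G'$ has Killing--Cartan type $A_{n-1}$, its representations $V(\xi)$ are the $\eta\otimes V_E$.
Here $\eta$ is the character of order at most $2$ giving the action on the diagram, $E$ is any \'etale $L'$-algebra of degree $n$, and $V_E$ is its permutation representation with one trivial summand removed.

\begin{lem}\label{lem:rho}
Assume that $(i)$ $G'$ is unramified of Killing--Cartan type $A_{n-1}$, with $n$ a power of $r$; or $(ii)$ $r=2$ and $G'$ has type $B_2$; or $(iii)$ $r=2$ and $G'$ is ramified of type ${}^2A_3$.
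Let $\omega$ maximize $w_r(D(\omega))$ among totally ramified classes.
Then
$$\rho_r(D(\omega))=\begin{cases}
v_r(e') & \text{if } r\ne p,\\
\kappa\,e'f'\ord_k(p) & \text{if } r=p \text{ and } \operatorname{char}k=0,\\
e'f'\operatorname{rank}G' & \text{if } r=p=\operatorname{char}k,
\end{cases}$$
where $\kappa=n\,v_p(n)$ in case $(i)$, $\kappa=6$ in case $(ii)$, and $4<\kappa<8$ in case $(iii)$.
In particular, given the type of $G'$ and $f'$, the number $e'$ is determined by $\rho_r(D(\omega))$ and the prime-to-$r$ part of $e'$.
\end{lem}

\begin{proof}
Let $r\ne p$.
A character of $I$ of order $r^t$ is trivial on $I_{L'}$ if and only if $t\le v_r(e')$, and for these $t$ we have $\mu_{r,t}(D(\omega))=-f'\dim V(u)^{I_{L'}}$.
For $t=v_r(e')+1$ the character has order $r$ on $I_{L'}$.
Its multiplicity in $V(u)$ is $0$ in cases $(i)$, $(ii)$ and $1$ in case $(iii)$, which is less than $\dim V(u)^{I_{L'}}$.
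So $\mu_{r,t}(D(\omega))$ changes at this $t$.

Let $r=p$ and $\operatorname{char}k=0$, and put $a=\ord_{L'}(p)=e'\ord_k(p)$.
On virtual representations of dimension zero, $\Ind_{L'}$ multiplies the Swan conductor by $f'$, so we may compute over $L'$.
We use two standard bounds (\cite[Ch.~III, \S6]{Se}).
A totally ramified extension $E/L'$ of degree $n$ has $\sw V_E\le n\,v_p(n)\,a$, with equality if $E=L'(\pi^{1/n})$ for a uniformizer $\pi$.
A quadratic character of a $2$-adic field $E$ has Swan conductor at most $2\ord_E(2)$, with equality if its Kummer class has odd valuation.
The first bound settles $(i)$.

In cases $(ii)$ and $(iii)$, the Galois group acts by signed permutations of $2$ and $3$ coordinates respectively.
So $V(\omega)$ is a sum of representations induced from characters of order at most $2$ of extensions of $L'$.
By the two bounds, a summand of dimension $1$, $2$, $3$ has Swan conductor at most $2a$, $6a$, $6a$.
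This gives the upper bounds $6a$ in $(ii)$ and $8a$ in $(iii)$.
Now let $E=L'(\pi^{1/4})$.
Then $V_E=\chi\oplus V'$, where $\chi$ corresponds to $L'(\sqrt\pi)$ and $V'$ is induced from the character $\theta$ of $E/L'(\sqrt\pi)$.
The Kummer classes of $\theta$ and $\theta\eta$ have odd valuation, so $V'$ and $\eta\otimes V'$ are totally ramified with Swan conductor $6a$.
This settles $(ii)$.
In $(iii)$, choose $\pi$ so that $\chi\eta$ is ramified.
Then $\eta\otimes V_E$ is totally ramified, with Swan conductor greater than $6a$.
Since $0<\sw V(u)=\sw\eta\le2a$, we get $4<\kappa<8$.

Finally let $r=p=\operatorname{char}k$.
The normal subgroup $I_K^+$ of $\Gamma$ lies in $\Gamma_{L'}$ and acts trivially on $V(u)$.
It is therefore enough to find $\omega$ with $V(\omega)^{I_K^+}=0$.
The group $H^1(L',\Z/p)$ is infinite, and only finitely many of its elements vanish on $I_K^+$.
Hence $L'$ has elementary abelian $p$-extensions $E$ of any degree such that $I_K^+$ maps onto their Galois group.
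We take $\eta\otimes V_E$ in cases $(i)$ and $(iii)$, and $V_E\oplus V_E$ with $E$ quadratic in case $(ii)$.
\end{proof}

\begin{lem}\label{lem:beta}
Let $r\in\{3,5\}$.
Let $G'$ be of type $A_1$ or $B_2$, or ramified of type ${}^2A_{n-1}$ with $3\le n\le5$.
If $G'$ is of the last kind and $n\ge r$, then $\beta_r(D(\omega))>0$ for some totally ramified $\omega$.
Otherwise $\beta_r(D(\omega))=0$ for all $\omega$.
\end{lem}

\begin{proof}
By Mackey's formula, $\dim(\Ind_{L'}V)^{I_r}$ is the sum of the dimensions of the invariants of $V$ under certain pro-$r$ subgroups of $I_{L'}$, one of which is a Sylow subgroup.
These subgroups act trivially on $V(u)$, and on every $V(\omega)$ if $r\nmid|W(G')|$.
If $n\ge r$, let $E$ be the product of a totally ramified extension of degree $r$ and $n-r$ copies of $L'$.
Then $\eta\otimes V_E$ is totally ramified, and a Sylow pro-$r$ subgroup of $I_{L'}$ acts non-trivially on it.
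\end{proof}

\section{Characteristic Polynomials and Coxeter Tori.}
For a factor $(G,L)$, let $h$ be the twisted Coxeter number of $Y$.
It is the largest order of an eigenvalue of an element of $W^{I_L}\phi$.
By Springer \cite[\S\S6, 7]{Sp}, the elements having an eigenvalue of order $h$ form the Coxeter class; the eigenvalue is simple and its eigenvector is regular.
The corresponding subtorus therefore has a maximal torus as its centralizer.
By Lemma \ref{lem:levi}, $c$ is the only elliptic class $\xi$ with $\Phi_h\mid P_\xi$.

Let $m$ be the maximum of $hf$ over all factors of $H_1$ and $H_2$.
The factors with $hf=m$ are called \emph{top factors}.
The largest index of a cyclotomic factor of $\Phi_i(x^f)$ is $if$.
So, for an elliptic class $\xi$ of any factor,
\begin{equation}\label{eq:top}
n_m(\Ind_LV(\xi))=\begin{cases}1&\text{if the factor is a top factor and }\xi=c,\\0&\text{otherwise.}\end{cases}
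\end{equation}

An \emph{ordering} is a finite list $\O$ of functions taken from $n_j$, $-\dim V^I$, $\beta_r$, $w_r$.
We always continue the list, without saying so, by $n_{m-1},\dots,n_1$ and then by the $\mu_{r,t}$ ($r\le m$, $r\ne p$, $t\le[K:k]$) in a fixed order.
All these functions are additive and take finitely many values on the tori of $H_1$ and $H_2$.
Their value vectors are compared lexicographically.
Two basic orderings are
$$\O_1=(n_{m-1},\dots,n_1),\qquad \O_2=(n_{m-1},\dots,n_{\lceil m/2\rceil},\,-\dim V^I).$$
For a top factor $\alpha=(G,L)$, an elliptic class $\omega\ne c$ is \emph{optimal} if $\O(\Ind_LV(\omega))$ is as large as possible among such classes.
Put
$$d_\alpha=\O(\Ind_LV(c))-\O(\Ind_LV(\omega)).$$
The vector $d_\alpha$ determines the rational function $(P_c/P_\omega)(x^f)$, which we call the \emph{quotient} of $\alpha$.

If $G$ is split of type $A_{n-1}$, then $h=n$ and the elliptic classes are the field extensions of $L$ of degree $n$.
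One of residue degree $t$ has $P_\omega=(x^t-1)/(x-1)$.
For $\O_1$ the optimal $t$ is the largest proper divisor of $n$.
For $\O_2$ it is $n/2$ if $n$ is even, and $1$ if $n$ is odd.
If $G$ is ramified of type ${}^2A_2$, the elliptic classes other than $c$ are the totally ramified ones.

For the other residual types, the table lists $P_c/P_\omega$.
We write $b_i=x^i+1$, and $h'$ is the largest index of a cyclotomic factor of $P_\omega$ for $\O_1$.
Where the column $\O_2$ has no entry, or excludes a value of $n$, the entry for $\O_1$ applies.
Where it has an entry, the $\O_2$-optimal tori are those maximal tori of a reductive subgroup $M$ whose intersection with $M^{der}$ is totally ramified.

\begin{center}
{\bf Table 3.1.}
\vskip2mm
\small
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{|l|l|l|l|l|l|}
\hline
$Y$ & $h,\ h'$ & $P_c$ & $\O_1$ & $\O_2$ & $M^{der}$\\ \hline
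${}^2A_2$ & $6,\ 2$ & $b_3/b_1$ & $b_3/b_1^3$ & $b_3/b_1$ & ${}^2A_2$\\
${}^2A_3$ & $6,\ 2$ & $b_3$ & $b_3/b_1^3$ & $b_3$ & ${}^2A_3$\\
${}^2A_{n-1}$, odd $n\ge5$ & $2n,\ 2n-4$ & $b_n/b_1$ & $b_n/(b_{n-2}b_1^2)$ & $b_n/(b_{n-2}b_1)$ & $A_1$\\
${}^2A_n$, odd $n\ge5$ & $2n,\ 2n-4$ & $b_n$ & $b_nb_1/(b_{n-2}b_3)$ & $b_n/b_{n-2}$, $n\ge7$ & ${}^2A_2$\\
$B_n$, $n\ge2$ & $2n,\ 2n-2$ & $b_n$ & $b_n/(b_{n-1}b_1)$ & $b_n/b_{n-1}$, $n\ge3$ & see (\ref{eq:B})\\
$D_n$, $n\ge4$ & $2n-2,\ 2n-4$ & $b_{n-1}b_1$ & $b_{n-1}b_1/(b_{n-2}b_2)$ & $b_{n-1}b_1/b_{n-2}$, $n\ge6$ & ${}^2D_2$\\
${}^2D_n$, $n\ge4$ & $2n,\ 2n-4$ & $b_n$ & $b_n/(b_{n-2}b_1^2)$ & $b_n/b_{n-2}$ & $A_1\times A_1$\\
${}^3D_4$ & $12,\ 6$ & $\Phi_{12}$ & $\Phi_{12}/\Phi_6^2$ & &\\
$G_2$ & $6,\ 3$ & $\Phi_6$ & $\Phi_6/\Phi_3$ & &\\
$F_4$ & $12,\ 8$ & $\Phi_{12}$ & $\Phi_{12}/\Phi_8$ & &\\
$E_6$ & $12,\ 9$ & $\Phi_{12}\Phi_3$ & $\Phi_{12}\Phi_3/\Phi_9$ & &\\
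${}^2E_6$ & $18,\ 12$ & $\Phi_{18}$ & $\Phi_{18}/(\Phi_{12}\Phi_6)$ & &\\
$E_7$ & $18,\ 14$ & $\Phi_{18}\Phi_2$ & $\Phi_{18}/\Phi_{14}$ & &\\
$E_8$ & $30,\ 24$ & $\Phi_{30}$ & $\Phi_{30}/\Phi_{24}$ & &\\ \hline
\end{tabular}
\end{center}
\vskip2mm

To verify the table, recall the characteristic polynomials of elliptic elements.
For $B_n$ they are the $\prod b_{\lambda_i}$, with $\lambda$ a partition of $n$.
For $D_n$ the number of parts must be even, and for ${}^2D_n$ it must be odd.
For ${}^2A_{n-1}$ they are the $b_1^{-1}\prod b_{\lambda_i}$ with all parts odd.
For ${}^3D_4$ they are $\Phi_{12}$, $\Phi_6^2$, $\Phi_6\Phi_2^2$ and $\Phi_3^2$.
For the other exceptional types see \cite{Ca}; the coset ${}^2E_6$ is $-W(E_6)$.
By Lemma \ref{lem:levi}, every $P_\omega$ divides one of these polynomials, and it is prime to $\Phi_h$.
This gives the column $\O_1$.

By the same lemma, an $\O_2$-optimal torus shares with an elliptic minimally ramified torus the unramified subtorus $S$ belonging to the Frobenius eigenvalues of order at least $h/2$.
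These eigenvalues are the same as for $\O_1$.
Let $M$ be the centralizer of $S$.
In the cases without an entry, $M$ is a torus: either $S$ has the full relative rank, or $Y\in\{{}^2A_5,{}^2E_6,E_7\}$ and $h'$ is a regular number, or $Y=D_5$, where one checks directly that no root vanishes on $S$.
In the first two rows $M=G$.
In the remaining cases the roots of $M$ are those which involve only the coordinates outside the long cycle, and this gives the last column.
Minimizing $\dim V^I$ then amounts to taking a totally ramified class of $M^{der}$.
For $Y=B_n$ with $n\ge3$, the group $M^{der}$ is as follows, $L'$ being the ramified quadratic extension which splits $G$:
\begin{equation}\label{eq:B}
\begin{array}{c|c|c|c|c}
G & B_n,\ C_n & {}^2D_{n+1} & {}^2A_{2n-1} & {}^2A_{2n}\\ \hline
M^{der} & A_1 & R_{L'/L}A_1 & A_1 & \text{ramified }{}^2A_2
\end{array}
\end{equation}

All minimally ramified classes have the same restriction to inertia.
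So, whenever the optimal tori are described by a group $M$ in this way, the virtual representation $\Ind_LV(\omega)-\Ind_LV(c)$ agrees on $I$ with the sum of the representations $D(\cdot)$ attached to the factors of $M$.
Lemmas \ref{lem:rho} and \ref{lem:beta} thus apply to it.

We call $Y$ \emph{large} if $h'>h/2$, and we then put $m'=h'f$.
The other types, which we call \emph{small}, are $A_n$, ${}^2A_2$, ${}^2A_3$, $B_2$, ${}^2D_4$, ${}^3D_4$ and $G_2$.
For a top factor we put $\Delta_m=\delta_m(\Ind_LQ(c))$.
We also put $\Delta_j=\delta_j(\Ind_LQ(\omega))$ in two situations:
when $Y$ is large, $j=m'$ and $\omega$ is optimal for an ordering that begins with $\O_1$ or $\O_2$;
and when $Y={}^3D_4$, $j=m/6$ and $P_\omega=\Phi_6\Phi_2^2$.
In each case the other one of the classes $c$, $\omega$ has $\delta_j=1$.
Finally, let
$$e^*=\begin{cases}
2e&\text{if $G$ is ramified of type }{}^2A_n,\\
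\sqrt3\,e&\text{if $G$ is ramified of type }{}^{3,6}D_4,\\
\sqrt2\,e&\text{if $G$ is ramified of type }{}^2E_6,\\
e&\text{otherwise.}\end{cases}$$

\begin{lem}\label{lem:Delta}
If $(j,r)$ is good, then $v_r\big(\Delta_j/(e^*)^{\dim V_j}\big)$ depends only on $Y$, $f$, $j$ and $r$.
Here $\dim V_j$ is positive and depends only on $Y$, $f$ and $j$.
\end{lem}

\begin{proof}
Let $\mathrm{av}$ denote averaging over $I_L$, and let $\Ind_f$ denote induction from $\langle\sigma^f\rangle$ to $\langle\sigma\rangle$.
For a $\Gamma_L$-lattice $\Lambda$, the $I$-invariants of $\Ind_L\Lambda$ are $\Ind_f(\Lambda^{I_L})$, while the average of $\Ind_L\Lambda$ over $I$ is $e^{-1}\Ind_f(\mathrm{av}\,\Lambda)$.
Hence
$$\Delta_j=e^{\dim V_j}\big[\varepsilon_j\Ind_f(\mathrm{av}\,Q):\Ind_f(Q^{I_L})\cap V_j\big].$$
The index depends only on the lattice $Q$ and on the $\Phi_{j/f}$-part of the inertia invariants with its Frobenius action, since all the projections are orthogonal.
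By Lemma \ref{lem:levi} we may compute it in a minimally ramified class.
By the description of the classes above, this subspace with its action is unique up to $W^{I_L}$-conjugacy.
It remains to compare the different groups with the same $Y$.

Let $Y=B_n$, including $B_1=A_1$.
The groups (\ref{eq:errors}) have order prime to $r$, so in either place we may replace $Q$ by any stable lattice between $Q$ and $\widehat Q$.
For $B_n$, $C_n$ and ${}^2D_{n+1}$, the standard coordinate lattice $\Lambda$ has $\Lambda^{I_L}=\mathrm{av}\,\Lambda=\Z^n$.
For the ramified unitary groups, $\mathrm{av}\,\widehat Q\cong\Z^n$ and $Q^{I_L}=2\,\mathrm{av}\,\widehat Q$, which accounts for the factor $2^{\dim V_j}$.

Let $Y=G_2$ or $F_4$.
Then $\mathrm{av}\,Q$ is free of rank one over the principal ideal domain $\Z[x]/(\Phi_{j/f})$, so $Q^{I_L}=z\cdot\mathrm{av}\,Q$ for an element $z$ of this ring.
The norm of $z$ is the product of the lengths of the inertia orbits on the simple roots.
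It is $1$ for split $G$, it is $3$ for ${}^{3,6}D_4$, where the lattice has rank $2$, and it is $4$ for ${}^2E_6$, where the rank is $4$.
Thus $z$ has determinant $\pm(e^*/e)^{\dim V_j}$ on $V_j$, as required.
\end{proof}

The next lemma turns the hypothesis on tori into information about single factors.

\begin{lem}\label{lem:compare}
Assume that $H_1$ and $H_2$ have the same elliptic maximal tori, and fix an ordering $\O$.

$(a)$ The multiset of the vectors $d_\alpha$ of the top factors is the same for $H_1$ and $H_2$.

$(b)$ Fix a vector $d$.
For each $r$ in some set of primes, let $j(r)$ be such that $\Delta_{j(r)}$ is defined and $(j(r),r)$ is good for all top factors of $H_1$ and $H_2$ with $d_\alpha=d$.
Then the multiset of the families $(v_r\Delta_{j(r)})_r$ of these factors is the same for $H_1$ and $H_2$.
\end{lem}

\begin{proof}
Let $\mathcal T_t$ be the set of elliptic maximal tori at which $n_m$ exceeds its minimum by $t$.
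By (\ref{eq:top}), their classes are those with $\xi_\alpha=c$ for exactly $t$ top factors.
Let $M_t$ be the maximum of $\O$ on $\mathcal T_t$.
The $\xi_\alpha$ vary independently, so by (\ref{eq:sum}) the differences $M_t-M_{t-1}$ are the $d_\alpha$ in decreasing order.
This proves $(a)$.

Let $J$ be the set of top factors with $d_\alpha=d$, and let $t_0$ be the number of those with $d_\alpha>d$.
For $0\le i\le|J|$, consider the tori in $\mathcal T_{t_0+i}$ at which $\O$ is maximal.
Their classes have $\xi_\alpha=c$ on an arbitrary $i$-element subset of $J$, and $\xi_\alpha$ optimal on the rest of $J$.
Their components outside $J$ range over a set which depends neither on $i$ nor on these choices.
Let $N_i$ be the lexicographic maximum of $(v_r\delta_{j(r)})_r$ on these tori.
By Lemma \ref{lem:glue}, the differences $N_i-N_{i-1}$ are the families $(\pm v_r\Delta_{j(r)})_r$ of the factors in $J$, in decreasing order, with the sign $+$ exactly when $j(r)=m$.
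Since $N_i$ depends only on the isomorphism classes of the tori, $(b)$ follows.
\end{proof}

\section{Main Result.}

\begin{proof}[Proof of Theorem \ref{thm:local}]
A family of top factors is said to be \emph{matched} if the multiset of its quadruples (Killing--Cartan type, $Y$, $e$, $f$) is the same for $H_1$ and $H_2$, with $B_n$ and $C_n$ identified.
It is enough to match all top factors.
Indeed, choose a maximal torus of Coxeter class in each normal subgroup of $H_i$ corresponding to a top factor, and let $H_i'$ be the centralizer of these tori.
The factors of $H_i'$ are the other factors of $H_i$.
Up to isomorphism, its elliptic maximal tori are those of $H_i$ at which $n_m$ is maximal.
So $H_1'$ and $H_2'$ satisfy the hypothesis, and induction on the number of factors finishes the proof.

In each case below we choose an ordering and apply Lemma \ref{lem:compare} to the factors with a given quotient.
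We call a factor \emph{marked} if the $\beta_r$-coordinate of $d_\alpha$ is non-zero, and we write $\rho_r$ for $\rho_r(\Ind_LV(\omega)-\Ind_LV(c))$.
Both are read off from $d_\alpha$.
The lemma therefore gives the joint distribution of the marks, of $\rho_r$ and of the numbers $v_r\Delta_{j(r)}$.
Matched factors may be cancelled whenever their contribution is determined by their quadruple.
Note that $Y$ determines $f=m/h$.

For large $Y$, we take $j(r)=m'$ if $h/2$ is a power of $r$, and $j(r)=m$ otherwise.
Table 3.1 shows that the prime-to-$r$ part of $j(r)/f$ is then greater than $2$.
Since $\sigma_L^2$ acts trivially on $C$, all the pairs $(j(r),r)$ are good.

\vskip2mm
\noindent{\bf Case 1.} $Y=G_2$, or $Y$ is large and not of the form $B_n$.

For $G_2$ we take $j(r)=m$, which is good because $C^{I_L}=C_{I_L}=0$.
After the substitution $x\mapsto x^{m/h}$, the only coincidences among the quotients for $\O_2$ are within the following sets:
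\begin{equation}\label{eq:coinc}
\{{}^2A_n,{}^2D_n\}\ (n\ge7\text{ odd}),\qquad\{B_n,{}^2D_{2n}\}\ (n\ge3),\qquad\{{}^2A_3,A_1,A_3,A_5,\dots\}.
\end{equation}
For a type outside these sets, Lemmas \ref{lem:Delta} and \ref{lem:compare} give the multiset of the numbers $e^*$.
For the types under consideration, $Y$ and $e^*$ determine $e$ and the Killing--Cartan type, because $\sqrt2$ and $\sqrt3$ are irrational.
So these types are matched.

For $\O_1$, the quotient of ${}^2D_n$, $n\ge5$, is shared only by ${}^2A_{n-1}$ with $n$ odd, which has just been matched.
Cancelling it, we match ${}^2D_n$.
Returning to $\O_2$ and cancelling ${}^2D_n$, we match ${}^2A_n$ for odd $n\ge7$.

\vskip2mm
\noindent{\bf Case 2.} $Y=B_n$ with $n\ge3$.

We use the ordering $(\O_2,\beta_3,w_2)$.
The only other factors with the same quotient have $Y={}^2D_{2n}$, and the pairs $(j(r),r)$ chosen for $B_n$ are good for them too.
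They can be cancelled, by Case 1 and Lemmas \ref{lem:rho}, \ref{lem:beta} and \ref{lem:Delta}.
For each remaining factor we know $e^*$.

By (\ref{eq:B}) and Lemma \ref{lem:beta}, the marked factors are those of type ${}^2A_{2n}$, and they have $e=e^*/2$.
For an unmarked factor, $M^{der}$ comes from a group of type $A_1$ over a field with residue degree $f$ and ramification index $e'\in\{e,2e\}$.
The odd part of $e'$ is that of $e^*$, so Lemma \ref{lem:rho} gives $e'$.
The pair $(e^*,e')$ equals $(e,e)$ for $B_n$ and $C_n$, $(e,2e)$ for ${}^2D_{n+1}$, and $(2e,e)$ for ${}^2A_{2n-1}$.
It determines the type and $e$.

\vskip2mm
\noindent{\bf Case 3.} $Y={}^3D_4$.

We use the ordering consisting of the $n_j$ with $m>j>m/2$, in decreasing order, followed by $n_{m/6}$.
For ${}^3D_4$ we get $P_\omega=\Phi_6\Phi_2^2$, and the quotient has the expansion $1-x^{m/12}+\cdots$.
No other type has this quotient.
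A large type has $\Phi_{m'}$, with $m'>m/2$, in the denominator.
The quotient of $A_n$ is a polynomial.
For the other small types it is a function of $x^{m/h}$ with $h<12$.
The pair $(m/6,r)$ is good for all $r$, since $\sigma_L+1$ is invertible on $C=(\Z/2)^2$.
So $\Delta_{m/6}$ gives $e$.

\vskip2mm
From now on $j(r)=m$.

\vskip2mm
\noindent{\bf Case 4.} $Y=A_{n-1}$ with $n\ge3$.

We use the $n_j$ with $m>j>m/2$, in decreasing order, then $-\dim V^I$, and then $w_r$ if $n$ is a power of a prime $r$.
The optimal classes are totally ramified, and the quotient is the polynomial $(x^m-1)/(x^f-1)$, whose degree exceeds $m/2$.
A large type does not have a polynomial quotient, and the other small types have $\deg P_c(x^f)\le m/2$.
So this quotient belongs to $A_{n-1}$ alone.
Since $\sigma_L$ acts trivially on $C$, the pair $(m,r)$ is good unless $r\mid\Phi_n(1)$, that is, unless $n$ is a power of $r$.
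Hence $\Delta_m$ gives $e$, except for its $r$-part when $n$ is a power of $r$.
That part is given by Lemma \ref{lem:rho}.

\vskip2mm
\noindent{\bf Case 5.} $Y={}^2A_2$ or $Y={}^2D_4$.

Let $r=3$ or $r=2$ respectively, so that $C$ is an $r$-group, and use $(\O_2,w_r)$.
By (\ref{eq:coinc}), no other type has the same quotient.
The prime-to-$r$ part of $e$ is given by $\Delta_m$, and the rest by Lemma \ref{lem:rho} applied to $M^{der}$.

\vskip2mm
\noindent{\bf Case 6.} $Y=A_1$, ${}^2A_3$ or $B_2$.

We look at the quotient $x^{m/2}+1$ for several orderings.
It may also arise from split groups of type $A_{n-1}$ with $n$ even.
The optimal tori of such a group are the ramified quadratic extensions of the unramified extension $L'/L$ of degree $n/2$, so that $M^{der}=R_{L'/L}A_1$.
These factors are unmarked, and their contribution is determined by their quadruple.
For them, and for the three types of this case, $(m,r)$ is good for all odd $r$.
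So the odd part of $e$ is always available.
For ramified ${}^2A_2$ and ${}^2A_4$ we have $C^{I_L}=C_{I_L}=0$, and $(m,2)$ is good as well.

First use $(\O_1,\beta_3,w_2)$.
Only the types $Y=A_{n-1}$, $n$ even, have this quotient.
The marked factors are the ramified ${}^2A_2$, and $\Delta_m$ matches them.
Among the unmarked ones we cancel those with $n\ge4$ by Case 4, and Lemma \ref{lem:rho} matches the split $A_1$.

Next use $(\O_1,w_2)$ and cancel the split factors.
We find that the contributions of the ramified ${}^2A_2$, consisting of $\rho_2$ and the odd part of $\Delta_m$, agree for $H_1$ and $H_2$.
These contributions do not change if $\O_1$ is replaced by any list made of $n_j$, $-\dim V^I$ and $\beta_5$, because those functions are constant on the totally ramified classes of such a factor.
So they can be cancelled for those orderings too.
By (\ref{eq:coinc}), the ordering $(\O_2,w_2)$ now leaves only $Y={}^2A_3$, which is matched by Lemma \ref{lem:rho}$(i)$.

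There remains $Y=B_2$, for which $4\mid m$.
Let $\O_3$ consist of the $n_j$ with $j<m$ and $\Phi_j\nmid x^{m/4}+1$, in decreasing order, followed by $-\dim V^I$.
For $Y=B_2$ every $P_\omega$ divides $b_1^2$, so the optimal classes are totally ramified and the quotient is $x^{m/2}+1$.
A large type has a pole.
The types ${}^2A_2$, $G_2$ and ${}^3D_4$ have $\deg P_c(x^f)=m/3$.
The types ${}^2A_3$ and ${}^2D_4$ have $\deg P_c(x^f)=m/2$, but $P_\omega\ne1$ because $n_{2f}$ is in the list.
So the only other factors with our quotient have $Y=A_{n-1}$ with $n$ even, and whether such a factor occurs depends only on $n$ and $f$.

We conclude in three steps.
For $(\O_3,\beta_5)$, the marked factors are the ramified ${}^2A_4$, and $\Delta_m$ matches them.
For $(\O_3,\beta_3,w_2)$, the unmarked factors are split of type $A_{n-1}$ or $B_2$, and Lemma \ref{lem:rho}$(ii)$ matches the latter.
For $(\O_3,\beta_5,w_2)$, the unmarked factors are these, the ramified ${}^2A_2$ and the ramified ${}^2A_3$.
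We cancel all but the last kind, which is then matched by Lemma \ref{lem:rho}$(iii)$.

All top factors are now matched.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fg}]
Let $k$ be finite.
All classes occur, and (\ref{eq:top}) and Lemma \ref{lem:compare}$(a)$ hold with the same proofs if we put $I=1$, allow non-elliptic classes, and compare tori up to isogeny.
For the ordering $(n_1)$, the optimal class is that of $\phi$.
Up to sign the quotient is $1+tx^f+\cdots$, where $t=\operatorname{tr}\phi-\operatorname{tr}c$, and its pole at $x=1$ has order equal to the relative rank $s$.
The triples $(h,s,t)$ are
\begin{gather*}
A_n:(n+1,n,n+1),\quad B_n:(2n,n,n),\quad D_n:(2n-2,n,n+1),\\
{}^2A_{2n}:(4n+2,n,-1),\quad{}^2A_{2n-1}:(4n-2,n,1),\quad{}^2D_n:(2n,n-1,n-2),\\
{}^3D_4:(12,2,1),\quad G_2:(6,2,1),\quad F_4:(12,4,4),\\
E_6:(12,6,7),\quad{}^2E_6:(18,4,2),\quad E_7:(18,7,8),\quad E_8:(30,8,9).
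\end{gather*}
As $t\ne0$, the quotient determines $f$, hence the triple, hence $Y$, except that $G_2$ and ${}^2A_3$ are confused.
After cancelling the other types, $\O_1$ separates these two, since only ${}^2A_3$ has an eigenvalue of order $4$.
Induction as before matches all factors.
By (\ref{eq:sum}), the finite sets of representations $V(\xi)$ of $H_1$ and $H_2$ are then translates of one set by the respective $V_0$.
So the $V_0$ agree.

Let $k$ be global; we follow \cite{PR}.
Let $K/k$ be a finite Galois extension splitting both groups.
For each conjugacy class of $W(H_1)$ choose a different finite place $v$ which splits completely in $K$ and at which $H_1$ is split, and an unramified maximal $k_v$-torus with that Frobenius class.
By weak approximation for the variety of maximal tori, which is rational, some maximal $k$-torus $T_1$ of $H_1$ is conjugate to the chosen torus at each of these places.
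The image of $\Gamma_K$ in $W(H_1)$ meets all conjugacy classes, so it is all of $W(H_1)$.
An isogeny between $T_1$ and a maximal torus of $H_2$ identifies their representations with a single $V$, in such a way that $W(H_1)\subset W(H_2)$.
By symmetry the two groups have the same order, so they are one reflection group $W$ on $V$.
The $\Gamma$-module $V^W$ gives the central torus up to isogeny.
The action of $\Gamma$ on the Coxeter graph of $W$ gives the quasi-split adjoint group, up to exchanging $B_n$ and $C_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For finite and global fields, use Theorem \ref{thm:fg}.
Over a local field, the elliptic maximal tori are those of least split rank, so Theorem \ref{thm:local} applies.
A factor $(G,L)$ contributes $ef$ copies of $W(G)$ to the Weyl group.
\end{proof}

\section{Two Examples.}
In this section $k$ is local, with residue field $\F_q$ of characteristic $p$.
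The tame quotient of $\Gamma$ is generated by $\sigma$ and $\tau$, with $\sigma\tau\sigma^{-1}=\tau^q$.
Let $\G$ be the Galois group of a finite tame extension $K/k$, and let $S\ne0$ be a finite $\F_p[\G]$-module.
If $\operatorname{char}k=0$, Tate's Euler characteristic formula gives $\dim H^1(k,S)\ge[k:\Q_p]$.
If $\operatorname{char}k=p$, then $H^1(k,S)$ is infinite.
Indeed, it is the cokernel of the Artin--Schreier map on $(S\otimes K)^{\G}$, in which elements with distinct negative valuations prime to $p$ are independent.

\begin{proof}[Proof of Theorem \ref{thm:ex}$(a)$]
Choose odd primes $s_1<\ell_1<s_2<\ell_2$ with $s_i\nmid p(q-1)$ and $\ell_i\mid(q^{s_i}-1)/(q-1)$.
Then $q$ has order $s_i$ modulo $\ell_i$.
Put $n=\ell_1\ell_2$ and $s=s_1s_2$, and take $\sigma$ to fix an $n$-th root of a uniformizer $\pi$.
Let $\G$ be the tame quotient defined by $\tau^n=\sigma^{ns^2}=1$.
Its order is prime to $p$.

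Let $\zeta,\lambda\in\overline\F_p^\times$ have orders $n$ and $s$.
Define characters $\theta_\pm$ of the abelian subgroup $\langle\sigma^s,\tau\rangle$ by $\tau\mapsto\zeta$ and $\sigma^s\mapsto\lambda\zeta^{\pm s}$.
They induce irreducible representations of $\G$, and we let $S_\pm$ be the corresponding simple $\F_p[\G]$-modules.
The element $g=\sigma^a\tau^b$ has a non-zero fixed vector in $S_\pm$ if and only if
\begin{equation}\label{eq:fix}
s^2\mid a\qquad\text{and}\qquad bq^i\pm a\equiv0\pmod n\ \text{ for some } i.
\end{equation}
Indeed, if $s\mid a$, the eigenvalues of $g$ in the induced representation are the $\lambda^{a/s}\zeta^{bq^i\pm a}$.
If $s\nmid a$, the least power of $g$ lying in $\langle\sigma^s,\tau\rangle$ has a non-trivial power of $\lambda$ in each eigenvalue.
Now $-1$ is not a power of $q$ modulo $\ell_1$ or $\ell_2$.
So if (\ref{eq:fix}) holds for both signs, then $n$ divides $a$ and $b$.
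Taking $a=-b=s^2$, we see that $S_+\not\cong S_-$.

Non-zero classes in $H^1(k,S_\pm)$ define affine actions of $\Gamma$ on $S_\pm$.
They remain non-zero on $\Gamma_K$, which therefore acts on $S_+\times S_-$ through the full group of translations.
Let $L_+$, $L_-$ and $L_0$ be the fields corresponding to the transitive $\Gamma$-sets $S_+$, $S_-$ and $S_+\times S_-$.
Their permutation characters are $\chi_+$, $\chi_-$ and $\chi_+\chi_-$.
An affine map without the eigenvalue $1$ has exactly one fixed point, so $\chi_\pm-1$ vanishes unless (\ref{eq:fix}) holds.

For $\ell\in\{\ell_1,\ell_2\}$, let $G_\ell=SL_1(D)$, with $D$ a central division algebra of degree $\ell$ over $k$.
Over an extension of $k$ of $p$-power degree, $D$ stays a division algebra, and the residue cardinality is not $1$ modulo $\ell$.
Such a field has just two extensions of degree $\ell$ up to isomorphism: the unramified one, and the one generated by $\pi^{1/\ell}$.
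Both come from $k$.
Let $U$ and $U'$ be the characters of $\Gamma$ attached to the two maximal tori of $G_\ell$.
If $s\mid a$, then $U(g)$ is $\ell-1$ or $-1$ according as $\ell\mid a$ or not, and $U'(g)$ is given by the same rule with $b$ in place of $a$.
Putting $\psi=(\chi_+-1)(\chi_--1)$, we deduce from (\ref{eq:fix}) that, for $V\in\{U,U'\}$,
$$(\chi_\pm-1)V=(\chi_\pm-1)U,\qquad\psi V=(\ell-1)\psi.$$

Let $X_\ell=G_\ell\times R_{L_0/k}G_\ell$ and $Z_\ell=R_{L_+/k}G_\ell\times R_{L_-/k}G_\ell$.
The characters of their maximal tori are the $V+\chi_+\chi_-V'$ and the $\chi_+V+\chi_-V'$ respectively, with $V,V'\in\{U,U'\}$.
By the identities above,
$$V+\chi_+\chi_-V'=\chi_+V+\chi_-V'+(\ell-1)\psi.$$
Hence the groups
$$H_1=X_{\ell_1}^{\,\ell_2-1}\times Z_{\ell_2}^{\,\ell_1-1},\qquad H_2=Z_{\ell_1}^{\,\ell_2-1}\times X_{\ell_2}^{\,\ell_1-1}$$
have the same maximal tori up to isogeny.
Their Weyl groups are products of symmetric groups of degrees $\ell_1$ and $\ell_2$.
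The numbers of factors of degree $\ell_1$ differ by $(\ell_2-1)(|S_+|-1)(|S_-|-1)\ne0$.
\end{proof}

For part $(b)$ we use three results on lattices over a finite group (\cite[\S\S81, 31, 51]{CR}).
Two lattices are \emph{locally isomorphic} if they are isomorphic over $\Z_r$ for every prime $r$.
\begin{itemize}
\item (Conlon) Two permutation lattices are locally isomorphic if the underlying sets have equally many fixed points under every subgroup which is cyclic modulo a normal subgroup of prime-power order.
\item (Roiter) If $N'$ and $N$ are locally isomorphic, then $N'$ embeds in $N$ with finite index prime to any given positive integer.
\item (Jacobinski) Let $N$, $N'$, $N''$ be locally isomorphic with $N\oplus N''\cong N'\oplus N''$.
Then $N\cong N'$, provided that no simple component of $\operatorname{End}(N\otimes\Q)$ is a totally definite quaternion algebra.
\end{itemize}
The last condition holds for groups of odd order, since they have no non-trivial real irreducible character.

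\begin{proof}[Proof of Theorem \ref{thm:ex}$(b)$]
We first construct locally isomorphic permutation lattices.
Let $\ell_1$ and $\ell_2$ be prime divisors of $(p^p-1)/(p-1)$ and $(p^p+1)/(p+1)$.
They are odd and distinct, and $q=p^2$ has order $p$ modulo each.
Let $\G$ be the tame quotient defined by $\tau^{\ell_1\ell_2}=\sigma^p=1$, and let $\chi:\G\to\F_p$ be the homomorphism with $\chi(\sigma)=1$.
Up to conjugacy, the maximal subgroups of $\G$ are $\langle\tau\rangle$ and $\G_i=\langle\sigma,\tau^{\ell_i}\rangle$, $i=1,2$.

Let $S$ be the direct sum of the two modules $\F_p[\G/\G_i]/\F_p$.
Then $S^{\G}=0$.
Choose a non-zero $\G_i$-fixed vector $a_i$ in the $i$-th summand, and a linear form on $S$ with value $1$ at $a_1$ and $a_2$.
Since $\langle\sigma\rangle$ is a self-normalizing Sylow subgroup, a $\G$-orbit contains at most one $\sigma$-fixed point.
So there is a $\G$-invariant function $u:S\to\F_p$ which agrees with the linear form on $S^\sigma$.
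Let $A$ be the group of all functions $S\to\F_p$, let $P=A\rtimes S$, and let $G=P\rtimes\G$.
For $j=0,1$ put
$$B_j=\{(\chi(g)(u+j),\,g):g\in\G\}\subset A\rtimes\G,\qquad X_j=G/B_j.$$

The subgroups $B_0$ and $B_1$ are not conjugate.
A conjugating element could be taken in $P$, and then it would lie in $A$ because $S^{\G}=0$.
But coboundaries vanish at $0\in S$, and the difference of the two cocycles does not.

On the other hand, the parts of $B_0$ and $B_1$ above a proper subgroup of $\G$ are conjugate under $P$.
Above $\langle\tau\rangle$ they are equal.
Above $\G_i$, a translation carries the cocycle $\chi u$ to $\chi u(\cdot+a_i)$.
This differs from $\chi(u+1)$ by a cocycle vanishing on $S^\sigma$.
Such a cocycle is a coboundary, because $H^1(\G_i,A)$ injects into $H^1(\langle\sigma\rangle,A)$, which is the space of functions on $S^\sigma$.
Thus $X_0$ and $X_1$ are isomorphic under every subgroup of $G$ which does not map onto $\G$.
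As $\G$ is not cyclic modulo a normal subgroup of prime-power order, Conlon's theorem shows that $\Z[X_0]$ and $\Z[X_1]$ are locally isomorphic.

We now pass to isomorphic lattices.
Let $G_q=P^q\rtimes\G$, with $\G$ acting diagonally, and let $\widetilde G=G_q\rtimes\Z/q$, with $\Z/q$ permuting the copies of $P$.
For $J\subset\Z/q$, let $X_J$ be the product of $q$ sets, the $i$-th being $X_1$ if $i\in J$ and $X_0$ otherwise.
It is a transitive $G_q$-set.
It determines $J$, since its quotient by all copies of $P$ but the $i$-th is its $i$-th factor.
Let $\widetilde X_J$ be the induced $\widetilde G$-set, and let $M_J=\Z[\widetilde X_J]$.
Then $\widetilde X_J\cong\widetilde X_{J'}$ if and only if $J'$ is a translate of $J$, and all the $M_J$ are locally isomorphic.

By Roiter's lemma, $N=\Z[X_0]$ has sublattices $N'$, $N''$ of coprime indices, both isomorphic to $\Z[X_1]$.
The sequence
$$0\longrightarrow N'\otimes N''\longrightarrow(N'\otimes N)\oplus(N\otimes N'')\longrightarrow N\otimes N\longrightarrow0$$
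of $(G\times G)$-lattices is split exact at every prime, hence split exact.
Tensoring with the other $q-2$ factors and inducing, we get $M_{\{0,i\}}\oplus M_\emptyset\cong M_{\{0\}}\oplus M_{\{i\}}\cong M_{\{0\}}^2$ for all $i\ne0$.
Since $\widetilde G$ has odd order, Jacobinski's theorem gives
$$M_{\{0,1\}}\cong M_{\{0,2\}},\qquad\text{although}\qquad\widetilde X_{\{0,1\}}\not\cong\widetilde X_{\{0,2\}}.$$

Next we realize $\widetilde G$ as a quotient of $\Gamma$.
Write $\widetilde G=\widetilde P\rtimes\G$, with $\widetilde P$ a $p$-group.
Let $\bigoplus T^{n_T}$ be the largest quotient of $\widetilde P$ which is a semisimple $\F_p[\G]$-module, the $T$ being distinct simple modules.
These data depend only on $p$.
By the estimates at the start of this section, $H^1(k,T)$ contains $n_T$ classes which are independent over $\operatorname{End}_{\G}T$ modulo $H^1(\G,T)$.
They give a surjection $\Gamma\to(\bigoplus T^{n_T})\rtimes\G$.
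We have $H^2(k,T)=0$ for every simple $\F_p[\G]$-module $T$.
In characteristic $p$ this holds because $\operatorname{cd}_p\Gamma\le1$.
In characteristic $0$ it follows from local duality, since $\mu_p\not\subset k$ and $\G$ has no non-trivial homomorphism to $\F_p^\times$.
So the surjection lifts to $\widetilde G$ along a chief series, and the lift is surjective by Nakayama's lemma and Burnside's basis theorem.

Let $L$ and $L'$ correspond to $\widetilde X_{\{0,1\}}$ and $\widetilde X_{\{0,2\}}$.
These are the $\Gamma$-sets of absolutely simple factors of $R_{L/k}PGL_2$ and $R_{L'/k}PGL_2$, so the two groups are not isomorphic.
The fields $k$, $L$, $L'$ each have four square classes, and $L$, $L'$ have odd degree.
Hence every quadratic character of $\Gamma_L$ or $\Gamma_{L'}$ is the restriction of a quadratic character of $\Gamma$.
The character lattices of the maximal tori of the two groups are therefore the $M_{\{0,1\}}\otimes\theta$ and the $M_{\{0,2\}}\otimes\theta$, where $\theta$ runs over the characters of $\Gamma$ with $\theta^2=1$.
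They are isomorphic in pairs.
\end{proof}

\begin{rem}
Theorem $\ref{thm:ex}(b)$ shows that Theorem $\ref{thm:local}$ cannot in general recover the fields $L$.
We do not determine the exact set of local fields over which this failure occurs.
The groups $G$ cannot be recovered either, by Garge's example of division algebras with invariants $1/5$ and $2/5$ $($\cite{Ga}$)$.
\end{rem}

\end{document}
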